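\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\A}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\sing}{{\rm sing}}

\begin{document}
\title{A short proof of Murthy's conjecture on 0-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krishna's theorem that the Levine-Weibel Chow group
of 0-cycles on a reduced affine scheme of dimension at least two over an
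algebraically closed field is uniquely divisible. By contracting the singular
locus of a surface to finitely many normal points, we deduce the theorem from
the older case of normal affine surfaces. The deduction is elementary, uses no
$K$-theory, and is the same in all characteristics.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}
Let $A$ be a reduced affine algebra of dimension $d \ge 2$ over an
algebraically closed field. A general section of a projective $A$-module of
rank $d$ vanishes at finitely many smooth points. One would like the class of
this 0-cycle in $K_0(A)$ to decide whether the module has a free summand of rank
one. Murthy \cite{Murthy} proved that it does, provided the subgroup
$F^dK_0(A)$ generated by the smooth points of codimension $d$ has no torsion.
He asked whether this proviso always holds \cite[Question~2.12]{Murthy}.

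\subsection{The affine Roitman torsion theorem}
Krishna settled Murthy's question by means of the following theorem
\cite[Theorem~1.3]{Krishna}. Our purpose is to give a simpler proof of it.

\begin{thm}[Krishna]\label{thm:Main}
If $A$ is a reduced affine algebra of dimension $d \ge 2$ over an algebraically
closed field, then its Levine-Weibel Chow group $\CH^d(A)$ is uniquely
divisible.
\end{thm}

The characteristic is arbitrary, and $\Spec(A)$ need not be irreducible or
equidimensional. Murthy's conjecture follows by a known argument, which we
include in \S~\ref{sec:Murthy}.

\begin{cor}[Krishna]\label{cor:Murthy}
For such an algebra $A$, the cycle class map $\CH^d(A) \to F^dK_0(A)$ is
bijective. Hence $F^dK_0(A)$ is uniquely divisible.
\end{cor}

\subsection{Earlier work}
For smooth $A$, Theorem~\ref{thm:Main} comes from the theorems of Roitman
\cite{Roitman} and Milne \cite{Milne}. Levine \cite{Levine} ruled out torsion
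prime to the characteristic on singular affine varieties. In positive
characteristic, Srinivas \cite{Srinivas} treated normal varieties of dimension
at least three, and Krishna and Srinivas \cite{KS} completed the normal case in
2002. From these works we take one statement, which we do not reprove.

\begin{thm}[{\cite[Theorem~2.6]{Levine}, \cite[Corollary~1.7]{KS}}]
\label{thm:Normal}
If $Y$ is an integral normal affine surface over an algebraically closed field,
then $\CH^2(Y)$ is torsion-free.
\end{thm}

What remained open after \cite{KS} was the $p$-torsion on non-normal schemes in
characteristic $p > 0$. The solution in \cite{Krishna} also takes
Theorem~\ref{thm:Normal} as an input, along with its projective version (see
\cite[\S~5]{Krishna}). It compares a surface with its normalization through a
Mayer-Vietoris sequence, and so needs a divisibility theorem for $SK_1$ of
normal surfaces. That theorem rests on the work of Geisser-Hesselholt on
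bi-relative $K$-theory, on the work of Geisser-Levine on mod-$p$ $K$-theory, on
Thomason's blow-up formula and on resolution of singularities. Higher dimensions
are reached by blowing up, which requires the torsion theorem for some
non-affine surfaces as well. None of these steps is needed here. Besides
Theorem~\ref{thm:Normal}, our proof of Theorem~\ref{thm:Main} uses only Bertini's
theorem, the divisibility of Jacobians and basic commutative algebra.

There is also an approach through the motivic cohomology of singular schemes.
Fasel and Yakerson \cite[Proposition~2.6]{FY} prove the corresponding
torsion-freeness for affine threefolds in characteristic zero, and refer to
forthcoming work of Elmanto and Morrow for the general case. We do not use this
theory.

\subsection{Outline of the proofs}
Let $S$ be the singular locus of $X = \Spec(A)$. We work with the group $G(X,S)$
of 0-cycles on $X \setminus S$ modulo the relations coming from closed curves in
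$X$ which are \emph{disjoint} from $S$. It surjects onto $\CH^d(X)$. The proof
has three steps.
\begin{enumerate}
\item
The kernel of $G(X,S) \to \CH^d(X)$ is divisible (\S~\ref{sec:Div}). It is
therefore enough to treat $G(X,S)$.
\item
If $d = 2$, then $G(X,S)$ is torsion-free (\S~\ref{sec:Surface}). Normalizing $X$
does not change this group. We then map $X$ birationally to a normal affine
surface $Y$, contracting $S$ to singular points while keeping the curves of a
given torsion relation closed. Theorem~\ref{thm:Normal} provides a rational
equivalence on $Y$, and we pull it back to $X$.
\item
The case of surfaces gives a well defined division by $n$ on $G(X,S)$ in every
dimension (\S~\ref{sec:High}).
\end{enumerate}

The contraction in (2) is the main point, and we know of no earlier use of it
for this problem. It is a normal, finitely generated substitute for the ring
$k + I$ familiar from excision in $K$-theory. The other ingredients have
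precedents. Curves disjoint from $S$ are the standard way to define the Chow
group when $S$ has codimension at least two, and they are used for general $S$ by
Morrow \cite{Morrow}. The exchange of equations in (1) is modeled on the symmetry
of Mennicke symbols \cite{BMS}. The plan of dividing by $n$ along curves in (3)
is Levine's \cite{Levine}.

\subsection{Notations}
We fix an algebraically closed field $k$. Schemes are of finite type over $k$,
and points are closed unless they are called generic. A curve is a reduced
scheme of pure dimension one, possibly reducible or empty. For a curve $C$, we
let $k(C)$ be the product of the function fields of its irreducible components.
For $\phi \in k(C)^\times$, we let $(\phi)_C$ be the sum of the divisors of
$\phi$ on these components \cite[\S~1.3]{Fulton}. If $f_1, \dots, f_r$ and $g$
are regular functions on $X$, then $V(f_1, \dots, f_r)$ is the zero scheme of the
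$f_i$, and $X_g = X \setminus V(g)$.

\section{Review of 0-cycles}\label{sec:Review}
In this section, we define the two groups of 0-cycles that we shall compare.

By a \emph{pair of dimension $d$}, we mean a reduced affine scheme $X$ of
dimension $d$ with a reduced closed subscheme $S$ such that $\dim(S) < d$ and
$X \setminus S$ is smooth of pure dimension $d$. The smallest possible $S$ is
denoted by $X_\sing$. It contains the components of $X$ of dimension less than
$d$. For a pair $(X,S)$, let $\sZ(X,S)$ be the free abelian group on the points
of $X \setminus S$.

\subsection{The Levine-Weibel Chow group}
We use the definition of \cite{LW} in the form given in \cite[\S~2.1]{Krishna}.
A closed curve $C \subset X$ is a \emph{Cartier curve} if $C \cap S$ is finite
and the ideal of $C$ is generated by a regular sequence at each point of
$C \cap S$. Let $\sR(X,S) \subset \sZ(X,S)$ be generated by the cycles
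$(\phi)_C$, where $C$ is a Cartier curve and $\phi \in k(C)^\times$ is regular and
invertible along $C \cap S$. We set
\[
\CH^d(X,S) = \sZ(X,S)/\sR(X,S).
\]
For $X = \Spec(A)$, we write $\CH^d(A) = \CH^d(X) = \CH^d(X, X_\sing)$.

\subsection{Curves disjoint from $S$}
Let $\sN(X,S) \subset \sZ(X,S)$ be generated by the cycles $(\phi)_C$, where $C$
is an integral curve which is closed in $X$ and disjoint from $S$, and
$\phi \in k(C)^\times$. We set
\[
G(X,S) = \sZ(X,S)/\sN(X,S).
\]
Such curves are Cartier, so we have an exact sequence
\begin{equation}\label{eqn:Seq}
0 \to \sR(X,S)/\sN(X,S) \to G(X,S) \to \CH^d(X,S) \to 0.
\end{equation}

Let $(X',S')$ be another pair, of any dimension, and let $\pi \colon X' \to X$ be
a finite morphism with $\pi^{-1}(S) \subset S'$. It takes closed curves disjoint
from $S'$ to closed curves disjoint from $S$. By \cite[Proposition~1.4]{Fulton},
it therefore induces $\pi_* \colon G(X',S') \to G(X,S)$.

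In particular, let $E$ be a smooth connected affine curve and let
$\nu \colon E \to X$ be a finite morphism whose image is disjoint from $S$. We
call $\nu$ a \emph{test curve}. It induces a homomorphism
\[
\nu_* \colon \Pic(E) = G(E, \emptyset) \to G(X,S).
\]
The group $\Pic(E)$ is divisible, because it is a quotient of the group of
$k$-points of the Jacobian of the smooth completion of $E$.

\begin{lem}\label{lem:Test}
Let $(X,S)$ be a pair of dimension $d \ge 2$. Every point $x \in X \setminus S$
lies in the image of a test curve. In particular, $G(X,S)$ is divisible.
\end{lem}
\begin{proof}
Choose a regular function $h$ on $X$ with $h(x) = 0$ and $h|_S = 1$. Then $V(h)$
is disjoint from $S$ and has dimension at least $d - 1 \ge 1$ at $x$. So it
contains an integral closed curve through $x$. The normalization of this curve
is a test curve.
\end{proof}

\section{Divisibility of the Cartier relations}\label{sec:Div}
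Our aim in this section is to show that the first term of \eqref{eqn:Seq} is
divisible. We fix a pair $(X,S)$ of dimension $d \ge 2$ and write
$X = \Spec(A)$.

We call a row $f = (f_1, \dots, f_d) \in A^d$ \emph{admissible} if $V(f)$ is
finite and disjoint from $S$. We then set
\[
[f] = [f_1, \dots, f_d] = \sum_{x \in V(f)}
{\rm length}\big(\sO_{X,x}/(f_1, \dots, f_d)\big)\,[x] \ \in \sZ(X,S).
\]
At a point of $V(f)$, the entries of $f$ are a system of parameters of a regular
local ring, and hence a regular sequence in any order. For each index $i$, the
scheme $V(f_j : j \ne i)$ is thus Cohen-Macaulay of dimension one along $V(f)$.
It follows from \cite[Lemma~A.2.7]{Fulton} that
\begin{equation}\label{eqn:Row}
[f] = \sum_\Gamma m_\Gamma \, (f_i)_\Gamma .
\end{equation}
Here $\Gamma$ runs over the one-dimensional irreducible components of
$V(f_j : j \neq i)$, and $m_\Gamma$ is the multiplicity of $\Gamma$ in this
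scheme. (If $\Gamma$ does not meet $V(f)$, then $f_i$ is a unit on $\Gamma$ and
the term is zero.)

The left side of \eqref{eqn:Row} does not depend on $i$. We shall mostly take
$i = d$. Taking $i = 1$ instead and using $d \ge 2$, we see that
\begin{equation}\label{eqn:Swap}
[f] \in \sN(X,S) \quad \text{if $f$ is admissible and $f_d$ has no zero on $S$.}
\end{equation}

\begin{lem}\label{lem:Generate}
Let $C$ be a Cartier curve and let $\phi \in k(C)^\times$ be regular and
invertible along $C \cap S$. Then $(\phi)_C = [f] - [f']$ for two admissible rows
$f$ and $f'$.
\end{lem}
\begin{proof}
Let $J \subset A$ be the ideal of $C$. Let $\Sigma$ consist of $C \cap S$ and, on
each irreducible component of $C$, one smooth point of $C \setminus S$. At every
point of $\Sigma$, the ideal $J$ is generated by a regular sequence. This
sequence has length $d-1$, as one sees by localizing at a generic point of $C$.
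By the Chinese remainder theorem and Nakayama's lemma, there are
$f_1, \dots, f_{d-1} \in J$ which generate $J$ at all points of $\Sigma$. Adding
elements of $J^2$ to the $f_j$ preserves this property.

For $j = 1, \dots, d-1$ in turn, choose a point on each irreducible component of
\[
V(f_1, \dots, f_{j-1}) \setminus C \quad \text{and of} \quad
\big(S \cap V(f_1, \dots, f_{j-1})\big) \setminus C,
\]
and add an element of $J^2$ to $f_j$ so that it vanishes at none of these points.
Then $W = V(f_1, \dots, f_{d-1})$ has dimension at most one, and $W \cap S$ is
finite. Moreover, $W$ coincides with $C$ near $\Sigma$. So the components of $C$
have multiplicity one in $W$, and the other components of $W$ do not meet
$C \cap S$.

Extend $\phi$ by $1$ on these other components. The extension is regular and
invertible on a dense open subset of $W_{\rm red}$ containing $W \cap S$. By
prime avoidance, we can take this open subset to be principal. The extension is
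therefore of the form $a/b$, where $a, b \in A$ have finitely many zeros on $W$
and none on $W \cap S$. The rows $(f_1, \dots, f_{d-1}, a)$ and
$(f_1, \dots, f_{d-1}, b)$ are admissible, and \eqref{eqn:Row} gives
\[
[f_1, \dots, f_{d-1}, a] - [f_1, \dots, f_{d-1}, b]
= \sum_\Gamma m_\Gamma \, (a/b)_\Gamma = (\phi)_C. \qedhere
\]
\end{proof}

We use Bertini's theorem in the following form, valid in every characteristic
\cite[Th\'eor\`eme~6.3]{Jouanolou}. If $Z$ is a reduced locally closed subscheme
of an affine space, then a general hyperplane contains no irreducible component
of $Z$ and meets $Z$ in a reduced scheme. The next lemma is a variant of Swan's
Bertini theorem \cite{Swan}.

\begin{lem}\label{lem:Bertini}
Let $f$ be an admissible row. After adding suitable multiples of $f_d$ to
$f_1, \dots, f_{d-1}$, the scheme $W = V(f_1, \dots, f_{d-1})$ has the following
properties.
\begin{enumerate}
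\item
The scheme $W \cap S$ is finite and reduced. It is empty if $\dim(S) \le d-2$.
\item
$W$ is the disjoint union of a Cartier curve $C$ and finitely many points of $S$.
\end{enumerate}
In particular, $[f] = (f_d)_C \in \sR(X,S)$.
\end{lem}
\begin{proof}
The allowed changes do not affect the ideal $(f_1, \dots, f_d)$, so they do not
affect $[f]$. Let $U = X_{f_d}$ and let $a_1, \dots, a_s$ generate the
$k$-algebra $A$. For $j < d$, the map
\[
(f_j/f_d, a_1, \dots, a_s) \colon U \to \A^{s+1}_k
\]
is a locally closed immersion. Its general hyperplane section is
$U \cap V(f_j + \ell f_d)$, where $\ell$ is a $k$-linear combination of
$1, a_1, \dots, a_s$. For $j = 1, \dots, d-1$ in turn, we apply Bertini's theorem
to
\[
U \cap V(f_1, \dots, f_{j-1}) \quad \text{and} \quad
S \cap U \cap V(f_1, \dots, f_{j-1}),
\]
which are reduced by induction, and we replace $f_j$ by $f_j + \ell f_d$. The new
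$f_j$ is a non-zero-divisor on both schemes and cuts out reduced subschemes of
them.

At the end, $W \cap U$ is reduced of dimension at most one, and
$f_1, \dots, f_{d-1}$ is a regular sequence at each of its points. Since
$W \setminus U = V(f)$ is disjoint from $S$, we have $W \cap S \subset U$. So
$W \cap S$ is reduced of dimension at most $\dim(S) - (d-1)$. This proves (1).

At a point $x \in V(f)$, the element $f_d$ is a non-zero-divisor in $\sO_{W,x}$.
This ring therefore embeds in the reduced ring $\sO_{W,x}[f_d^{-1}]$. Hence $W$
is reduced of dimension at most one. By Krull's theorem, it has no isolated
point in $X \setminus S$. This proves (2), and the last assertion follows from
\eqref{eqn:Row}.
\end{proof}

Part (2) of the following proposition is a known moving lemma (compare
\cite[Lemma~1.3]{ESV}).

\begin{prop}\label{prop:Compare}
Let $(X,S)$ be a pair of dimension $d \ge 2$.
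\begin{enumerate}
\item
The group $\sR(X,S)/\sN(X,S)$ is divisible.
\item
If $\dim(S) \le d-2$, then $\sR(X,S) = \sN(X,S)$.
\end{enumerate}
\end{prop}
\begin{proof}
By the two lemmas, $\sR(X,S)$ is generated by the cycles $[f] = (f_d)_C$, with
$f$, $W$ and $C$ as in the conclusion of Lemma~\ref{lem:Bertini}. If
$\dim(S) \le d-2$, then $C$ is disjoint from $S$. This gives (2).

To prove (1), let $n \ge 1$ and let $I \subset A$ be the ideal of $S$. The ring
$A/(I + (f_1, \dots, f_{d-1}))$ is a finite product of copies of $k$, and $f_d$
is a unit in it. So there is $u \in A$ such that $u^n f_d = 1$ in this ring. By
prescribing non-zero values at finitely many more points, we can arrange that $u$
vanishes identically on no component of $C$. Then $(u)_C \in \sR(X,S)$.

By the choice of $u$, there is $h \in 1 + I$ with
$h \equiv u^n f_d$ modulo $(f_1, \dots, f_{d-1})$. The row
$(f_1, \dots, f_{d-1}, h)$ is admissible, and
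\[
[f_1, \dots, f_{d-1}, h] = (h)_C = n\,(u)_C + [f].
\]
The left side lies in $\sN(X,S)$ by \eqref{eqn:Swap}. Thus
$[f] = -n\,(u)_C$ in $\sR(X,S)/\sN(X,S)$.
\end{proof}

\section{Torsion theorem for surfaces}\label{sec:Surface}
In this section, we construct the contraction and use it to show that $G(X,S)$
has no torsion in dimension two.

\begin{lem}\label{lem:Contract}
Let $X = \Spec(A)$ be an integral normal affine surface and let
$0 \neq g \in A$. There is a finitely generated normal $k$-subalgebra
$B \subset A$ containing $g$ with the following properties.
\begin{enumerate}
\item
$B[g^{-1}] = A[g^{-1}]$.
\item
The morphism $\pi \colon X \to Y = \Spec(B)$ maps $V(g)$ into $Y_\sing$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a_1, \dots, a_s$ generate the $k$-algebra $A$ and let $I = \sqrt{gA}$. Let
$\eta$ be a generic point of $V(g)$. Its closure is a curve, and $I$ generates
the maximal ideal $\fm_\eta$ of $\sO_{X,\eta}$. The image of $I$ in
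$\fm_\eta/\fm_\eta^2 \simeq k(\eta)$ is thus a non-zero $A$-submodule. It
contains a copy of the coordinate ring of this curve, so it has infinite
dimension over $k$.

We can therefore choose a finite-dimensional $k$-subspace $L \subset I$ which
contains
\[
g, \ ga_1, \ \dots, \ ga_s
\]
and whose image in $\fm_\eta/\fm_\eta^2$ has $k$-dimension at least three for
every generic point $\eta$ of $V(g)$. Let $B_0 \subset A$ be the $k$-subalgebra
generated by $L$, and let $B$ be the normalization of $B_0$. Then $B$ is finite
over $B_0$, and $B \subset A$ because $A$ is normal. As
$B_0[g^{-1}] = A[g^{-1}]$, we obtain (1).

The ring $B_0/LB_0$ is a quotient of $k$, so $B/LB$ is finite-dimensional over
$k$. Since $L$ vanishes on $V(g)$, it follows that $\pi$ maps each irreducible
component of $V(g)$, with generic point $\eta$, to a closed point $y \in Y$. We
have $L \subset \fm_y$, so the $k$-linear map
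\[
\pi^* \colon \fm_y/\fm_y^2 \to \fm_\eta/\fm_\eta^2
\]
has rank at least three. As $Y$ is a surface, $y$ is a singular point.
\end{proof}

\begin{thm}\label{thm:Surface}
If $(X,S)$ is a pair of dimension two, then $G(X,S)$ is torsion-free.
\end{thm}
\begin{proof}
Let $X'$ be the normalization of the union of the two-dimensional components of
$X$, and let $S'$ be the reduced inverse image of $S$. The map $X' \to X$ is
finite and is an isomorphism over $X \setminus S$. It therefore identifies the
closed curves disjoint from $S'$ with the closed curves disjoint from $S$, and
$G(X',S') = G(X,S)$. Treating the connected components of $X'$ separately, we may
assume that $X = \Spec(A)$ is integral and normal.

Let $\alpha \in \sZ(X,S)$ and $n \ge 1$ satisfy
\begin{equation}\label{eqn:Torsion}
n\alpha = \sum_i (\phi_i)_{C_i},
\end{equation}
where the $C_i$ are finitely many integral closed curves disjoint from $S$. Note
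that $\alpha$ is supported on $\bigcup_i C_i$. Choose $0 \neq g \in A$ with
\[
g|_S = 0 \quad \text{and} \quad g|_{C_i} = 1 \ \text{ for all } i.
\]
Let $\pi \colon X \to Y$ be given by Lemma~\ref{lem:Contract}. We identify $X_g$
with $Y_g$. This open set is smooth, since $X_g \subset X \setminus S$.

The locus $\{g = 1\}$ is closed in $Y$ and contained in $Y_g$. So each $C_i$ is
closed in $Y$ and disjoint from $Y_\sing$. Hence \eqref{eqn:Torsion} shows that
$n\alpha = 0$ in $\CH^2(Y)$. By Theorem~\ref{thm:Normal}, we have $\alpha = 0$ in
$\CH^2(Y)$. As $Y_\sing$ is finite, Proposition~\ref{prop:Compare}(2) gives an
equality of cycles
\begin{equation}\label{eqn:OnY}
\alpha = \sum_j (\psi_j)_{D_j},
\end{equation}
where the $D_j \subset Y$ are integral closed curves disjoint from $Y_\sing$.

The set $\pi^{-1}(D_j)$ is closed in $X$. It is disjoint from $V(g)$, because
$\pi(V(g)) \subset Y_\sing$, and so it equals $D_j \cap Y_g$. Thus
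$D_j \cap Y_g$ is either empty or an integral curve which is closed in $X$ and
disjoint from $S$. Restricting \eqref{eqn:OnY} to $Y_g = X_g$, we get
$\alpha \in \sN(X,S)$.
\end{proof}

\section{Torsion theorem in higher dimension}\label{sec:High}
In this section, we complete the proof of Theorem~\ref{thm:Main}. We fix a pair
$(X,S)$ of dimension $d \ge 3$ and write $X = \Spec(A)$. We shall need surfaces
only through curves with a single node. We allow these surfaces to be finite over
$X$, which avoids blow-ups and keeps them affine. The dimension count below is
that of Kleiman and Altman \cite{KA}.

\begin{lem}\label{lem:Surface}
Let $D$ be a curve which is smooth except at one point, where it has embedding
dimension two. Let $D \to X$ be a finite morphism whose image is disjoint from
$S$. Then there are a pair $(X',S')$ of dimension two and a factorization
$D \hookrightarrow X' \xrightarrow{\pi} X$ such that $D$ is closed in $X'$ and
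disjoint from $S'$, the map $\pi$ is finite, and $\pi^{-1}(S) \subset S'$.
\end{lem}
\begin{proof}
Embed $D$ over $X$ as a closed subscheme of $X \times \A^m_k$, with ideal
$J \subset A[z_1, \dots, z_m]$. Set $c = d + m - 2$, so that $c \ge m$ and
$X \times \A^m_k$ is smooth of dimension $c+2$ along $D$. Let $L \subset J$ be a
finite-dimensional $k$-subspace which generates $J$.

At a point $w \in D$, the differentials of the elements of $L$ span a space of
dimension $c+1$ if $D$ is smooth at $w$, and of dimension $c$ otherwise. The
tuples in $L^c$ whose differentials at $w$ are linearly dependent thus form a
closed subset of codimension two in the first case, and of codimension one in the
second. As $D$ is a curve with one singular point, the union of these subsets is
not dense in $L^c$. So there are $h_1, \dots, h_c \in J$ whose differentials are
independent at every point of $D$.

Since $D$ is finite over $X$, the ideal $J$ contains a monic polynomial
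$P_i \in A[z_i]$ of positive degree for each $i \le m$. For these $i$, we replace
$h_i$ by $h_i + P_i^r$, where $r \ge 2$ exceeds the total degree of $h_i$ in
$z_1, \dots, z_m$. The differentials along $D$ do not change. The new $h_i$ is a
power of $z_i$ plus terms of smaller total degree. Hence
$A[z_1, \dots, z_m]/(h_1, \dots, h_m)$ is spanned over $A$ by finitely many
monomials.

It follows that $V(h_1, \dots, h_c)$ is finite over $X$, and it is smooth of
dimension two along $D$. Let $X'$ be the reduced union of its irreducible
components which meet $D$, and let $\pi \colon X' \to X$ be the projection. The
closed set $S' = X'_\sing \cup \pi^{-1}(S)$ is disjoint from $D$. In particular,
it contains no component of $X'$, so $(X',S')$ is a pair of dimension two.
\end{proof}

Fix $n \ge 1$. An \emph{$n$-th root} of a point $x \in X \setminus S$ is an
element $\nu_*(\beta) \in G(X,S)$, where $\nu \colon E \to X$ is a test curve and
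$\beta \in \Pic(E)$ satisfies $n\beta = [e]$ for some $e \in \nu^{-1}(x)$.

\begin{lem}\label{lem:Root}
Every point $x \in X \setminus S$ has exactly one $n$-th root.
\end{lem}
\begin{proof}
A root exists by Lemma~\ref{lem:Test} and the divisibility of $\Pic(E)$. Suppose
that $(\nu_i, E_i, e_i, \beta_i)$, for $i = 1,2$, define two roots. Let $D$ be
obtained from $E_1 \amalg E_2$ by gluing $e_1$ to $e_2$. That is, $D$ is the
spectrum of
\[
\{(u_1,u_2) \in \sO(E_1) \times \sO(E_2) : u_1(e_1) = u_2(e_2)\}.
\]
Its only singular point is the glued point $e$, which has embedding dimension
two. Since $\nu_1(e_1) = \nu_2(e_2)$, the $\nu_i$ define a finite morphism
$D \to X$. Factor it through $\pi \colon X' \to X$ as in
Lemma~\ref{lem:Surface}.

The inclusions $\iota_i \colon E_i \to X'$ are test curves for $(X',S')$, and
\[
n\,\iota_{1*}(\beta_1) = [e] = n\,\iota_{2*}(\beta_2) \quad \text{in } G(X',S').
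\]
Theorem~\ref{thm:Surface} gives $\iota_{1*}(\beta_1) = \iota_{2*}(\beta_2)$.
Applying $\pi_*$, we get $\nu_{1*}(\beta_1) = \nu_{2*}(\beta_2)$.
\end{proof}

Theorem~\ref{thm:Main} is the case $S = X_\sing$ of the following result.

\begin{thm}\label{thm:General}
For every pair $(X,S)$ of dimension $d \ge 2$, the groups $G(X,S)$ and
$\CH^d(X,S)$ are uniquely divisible.
\end{thm}
\begin{proof}
Both groups are divisible by Lemma~\ref{lem:Test}. We first show that $G(X,S)$ is
torsion-free. By Theorem~\ref{thm:Surface}, we may assume $d \ge 3$. Fix
$n \ge 1$, and let $\delta \colon \sZ(X,S) \to G(X,S)$ be the homomorphism which
sends each point to its $n$-th root. Then $n\,\delta(\alpha)$ is the class of
$\alpha$ for every cycle $\alpha$.

We claim that $\delta$ kills each generator $(\phi)_C$ of $\sN(X,S)$. Let
$\nu \colon E \to X$ be the test curve which normalizes $C$, and write
$(\phi)_E = \sum_i m_i [e_i]$. Choose $\beta_i \in \Pic(E)$ with
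$n\beta_i = [e_i]$, and set $\tau = \sum_i m_i \beta_i$. Then $n\tau = 0$. Since
$(\phi)_C = \nu_*((\phi)_E)$, we also have $\delta((\phi)_C) = \nu_*(\tau)$. Now
take any $e \in E$ and any $\beta \in \Pic(E)$ with $n\beta = [e]$. Both
$\nu_*(\beta)$ and $\nu_*(\beta + \tau)$ are $n$-th roots of $\nu(e)$. So
$\nu_*(\tau) = 0$ by Lemma~\ref{lem:Root}, which proves the claim.

Thus $\delta$ induces an endomorphism of $G(X,S)$. If $n\alpha = 0$ in this
group, then $\alpha = n\,\delta(\alpha) = \delta(n\alpha) = 0$. Hence $G(X,S)$ is
torsion-free.

Finally, let $d \ge 2$ and let $\alpha \in G(X,S)$ be such that $n\alpha$ maps to
zero in $\CH^d(X,S)$. By \eqref{eqn:Seq} and Proposition~\ref{prop:Compare}(1),
we have $n\alpha = n\gamma$ for some $\gamma \in \sR(X,S)/\sN(X,S)$. As $G(X,S)$
is torsion-free, $\alpha = \gamma$. So $\alpha$ maps to zero in $\CH^d(X,S)$.
\end{proof}

\section{Proof of Murthy's conjecture}\label{sec:Murthy}
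Let $X = \Spec(A)$ be reduced of dimension $d \ge 2$ and let $S = X_\sing$.
Sending a point to the class of its residue field defines a surjection
$cyc_A \colon \CH^d(A) \to F^dK_0(A)$ \cite[Proposition~2.1]{LW}. To deduce
Corollary~\ref{cor:Murthy}, we need to know that its kernel is torsion. This is
known, even for quasi-projective schemes \cite{Levine-RR}. We recall the short
affine argument of Gupta and Krishna (\cite{GK}, \cite[\S~7]{Krishna}), which
uses two classical results.
\begin{enumerate}
\item[(a)]
(Murthy \cite[Theorem~2.2]{Murthy}.) Let $J \subset A$ be the ideal of a finite
reduced subscheme of $X \setminus S$. There are $f_1, \dots, f_d \in J$ generating
$J/J^2$, and a projective $A$-module $P$ of rank $d$, such that $P$ surjects onto
$J' = (f_1, \dots, f_{d-1}) + J^{(d-1)!}$ and $[P] - [A^d] = -[A/J]$ in $K_0(A)$.
\item[(b)]
(Suslin \cite{Suslin}.) Every stably free $A$-module of rank $d$ is free.
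\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:Murthy}]
Let $\alpha \in \sZ(X,S)$ be a cycle with $cyc_A(\alpha) = 0$. By
Lemma~\ref{lem:Test}, it is the push-forward of a divisor on the normalization
$E$ of a closed curve $C \subset X$ disjoint from $S$. Extend this divisor to a
very ample one on the smooth completion of $E$ by adding points at infinity. A
general member of its linear system is reduced, and avoids both the points at
infinity and the points over $C_\sing$. We may therefore assume that $\alpha$ is
a sum of distinct points. Let $J$ be their ideal.

Since $[A/J] = 0$ in $K_0(A)$, the module $P$ in (a) is stably free, and hence
free by (b). So $J'$ is generated by the entries of a row $f' \in A^d$. The
scheme $V(J')$ has the same points as $V(J)$, each with length $(d-1)!$. Thus $f'$
is admissible and $[f'] = (d-1)!\,\alpha$. This cycle lies in $\sR(X,S)$ by
Lemma~\ref{lem:Bertini}, and Theorem~\ref{thm:Main} gives $\alpha = 0$ in
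$\CH^d(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence
subgroup problem for $SL_n$ $(n \ge 3)$ and $Sp_{2n}$ $(n \ge 2)$}, Publ. Math.
IH\'ES \textbf{33} (1967), 59--137.

\bibitem{ESV} H. Esnault, V. Srinivas, E. Viehweg, \emph{The universal regular
quotient of the Chow group of points on projective varieties}, Invent. Math.
\textbf{135} (1999), 595--664.

\bibitem{FY} J. Fasel, M. Yakerson, \emph{Vector bundles on singular surfaces and
threefolds}, arXiv:2610.22679 (2026).

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GK} R. Gupta, A. Krishna, \emph{$K$-theory and 0-cycles on schemes},
J. Algebraic Geom. \textbf{29} (2020), 547--601.

\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et
applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

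\bibitem{KA} S. Kleiman, A. Altman, \emph{Bertini theorems for hypersurface
sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem{Krishna} A. Krishna, \emph{Murthy's conjecture on 0-cycles}, Invent.
Math. \textbf{217} (2019), 549--602; arXiv:1511.04221.

\bibitem{KS} A. Krishna, V. Srinivas, \emph{Zero-cycles and $K$-theory on normal
surfaces}, Ann. of Math. \textbf{156} (2002), 155--195.

\bibitem{Levine} M. Levine, \emph{Zero-cycles and $K$-theory on singular
varieties}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math.
\textbf{46}, Part 2, Amer. Math. Soc., 1987, 451--462.

\bibitem{Levine-RR} M. Levine, \emph{Riemann-Roch for 0-cycles on a singular
variety}, arXiv:2609.32599 (2026).

\bibitem{LW} M. Levine, C. Weibel, \emph{Zero cycles and complete intersections
on singular varieties}, J. Reine Angew. Math. \textbf{359} (1985), 106--120.

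\bibitem{Milne} J. S. Milne, \emph{Zero cycles on algebraic varieties in nonzero
characteristic: Rojtman's theorem}, Compositio Math. \textbf{47} (1982),
271--287.

\bibitem{Morrow} M. Morrow, \emph{Zero cycles on singular varieties and their
desingularisations}, Doc. Math., Extra Vol. Merkurjev (2015), 465--486.

\bibitem{Murthy} M. P. Murthy, \emph{Zero cycles and projective modules}, Ann. of
Math. \textbf{140} (1994), 405--434.

\bibitem{Roitman} A. A. Roitman, \emph{The torsion of the group of 0-cycles
modulo rational equivalence}, Ann. of Math. \textbf{111} (1980), 553--569.

\bibitem{Srinivas} V. Srinivas, \emph{Torsion 0-cycles on affine varieties in
characteristic $p$}, J. Algebra \textbf{120} (1989), 428--432.

\bibitem{Suslin} A. A. Suslin, \emph{A cancellation theorem for projective
modules over algebras}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 808--811.

\bibitem{Swan} R. G. Swan, \emph{A cancellation theorem for projective modules in
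the metastable range}, Invent. Math. \textbf{27} (1974), 23--43.

\end{thebibliography}
\end{document}
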